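# A short proof of the linear stability criterion for non-isentropic gaseous stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Zhu proved three facts about the Euler–Poisson system linearized at a Schwarzschild-stable star. It generates a group with a finite-dimensional unstable subspace, it is spectrally stable against non-radial perturbations, and its number of radial growing modes is the Morse index of an explicit form on densities of zero mass. We give a short proof that uses only textbook facts. It needs no Hamiltonian index theory, no auxiliary Schrödinger operator and no vacuum asymptotics. It works under weaker hypotheses and also gives the sharp growth rate of non-radial perturbations.

## 1. The theorem

### Setting

Consider a static spherical star occupying the ball $\Omega=B_R\subset\mathbb R^3$, with density $\rho(r)$, entropy $f(\rho(r))$ and pressure law $P(S,\rho)$. Put
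$$
\widetilde P(\rho)=P(f(\rho),\rho),\qquad w=\frac{\widetilde P'(\rho)}{\rho},\qquad G=-\frac{P_S(f(\rho),\rho)\,f'(\rho)}{\rho}.
$$
In [1], $w$ is written $\Psi''(\rho_0)$ and $G$ is the Schwarzschild coefficient $\mathfrak G$. We denote the Newton potential of $\eta$, and the enclosed mass of a radial $\eta$, by
$$
U_\eta(x)=\int_\Omega\frac{\eta(y)}{|x-y|}\,dy,\qquad I_\eta(r)=4\pi\int_0^r s^2\eta(s)\,ds,
$$
and we set $m=I_\rho$. The letter $c$ denotes constants that may change from line to line.

We assume only the following.

* **(H1)** $\rho\in C^1([0,R])$, $\rho'<0$ on $(0,R)$, and $\rho(R)=0$.
* **(H2)** $w$ is continuous and positive on $[0,R)$, and $-w\rho'=m/r^2$.
* **(H3)** $G\ge0$, and both $G$ and $G\rho'^2/\rho$ are bounded.

The hypotheses (P) and (E$_s$) of [1] imply these. They contain (H1), the signs of $w$ and $G$, and the continuity of $w$ and $G$ on $[0,R)$. The identity in (H2) is hydrostatic balance. They also require, for some $\gamma_0\in(6/5,2)$, that $G\le c\rho^{\gamma_0-1}$ near $R$ and that $\widetilde P'(\rho)/\rho^{\gamma_0-1}$ have a positive limit there. So $G$ is bounded, and near $R$
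$$
\frac{G\rho'^2}{\rho}=\frac{G\rho\,m^2}{r^4\,\widetilde P'(\rho)^2}\le c\rho^{2-\gamma_0}\le c .
$$

The unknowns are $z=(\eta,\zeta)=(\delta\rho,\ \delta\rho-\delta S/f'(\rho))$ and the velocity $u$. They lie in the real Hilbert spaces
$$
X=X_1\times X_2=L^2(\Omega,w\,dx)\times L^2(\Omega,G\,dx),\qquad Y=L^2(\Omega,\rho\,dx;\mathbb R^3).
$$
Define
$$
bu=\bigl(-\operatorname{div}(\rho u),\ -\operatorname{div}(\rho u)+\nabla\rho\cdot u\bigr),\qquad L(\eta,\zeta)=\bigl(\eta-U_\eta/w,\ \zeta\bigr).
$$
The domain $D(b)$ consists of all $u\in Y$ with $bu\in X$, the divergence being taken in distributions on $\Omega$. The linearized system is $\partial_t(z,u)=\mathcal A(z,u)$, where
$$
\mathcal A(z,u)=(bu,\,-b^*Lz),\qquad D(\mathcal A)=\{(z,u):\ Lz\in D(b^*),\ u\in D(b)\}. \tag{1}
$$
This is the operator $\mathbf{JL}$ of [1], with the same domain. We have only replaced dual operators by Hilbert adjoints: in the notation of [1], $b=BA$ and $b^*L=B'\mathbb L$.

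The *radial* subspace consists of the rotation-invariant elements of $X\times Y$, namely those with $\eta,\zeta$ radial and $u=v(r)\,x/r$. The *non-radial* subspace is its orthogonal complement. Let
$$
\mathsf H_0=\{\eta\in X_1 \text{ radial}:\ I_\eta(R)=0\},
$$
$$
\mathcal Q_0[\eta]=\int_\Omega\bigl(w\eta^2-\eta U_\eta\bigr)\,dx+\int_\Omega G\Bigl(\eta-\frac{\rho' I_\eta}{4\pi r^2\rho}\Bigr)^2dx .
$$
We write $n^-$ for the maximal dimension of a subspace on which a quadratic form is negative definite. Spectra refer to complexifications.

**Theorem 1.** *Assume (H1)–(H3).*

**(a)** *The operator $\mathcal A$ generates a strongly continuous group on $X\times Y$, which preserves the radial and non-radial subspaces. Off the imaginary axis, the spectrum of $\mathcal A$ consists of finitely many real semisimple eigenvalues of finite multiplicity. In particular the unstable subspace is finite-dimensional. On the center subspace the group is $O((1+|t|)^2)$.*

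**(b)** *On the non-radial subspace the spectrum of $\mathcal A$ is purely imaginary, and the group is $O(1+|t|)$.*

**(c)** *On the radial subspace the number of unstable eigenvalues, counted with algebraic multiplicity, is $n^-(\mathcal Q_0|_{\mathsf H_0})$.*

Theorem 1 contains the main theorem of Lin, Wang and Zhu [1, Theorem 1.1], together with the trichotomy and quadratic center bound proved there. Their results on families of equilibria and on the case $G<0$ are separate statements and are not treated here.

### Previous work

The variational approach to stellar oscillations is due to Chandrasekhar [4]. Non-radial stability at the level of normal modes is the Antonov–Lebovitz theorem [5], for which Aly and Pérez [6] gave a simplified proof. Makino [7] constructed a self-adjoint displacement operator for the non-isentropic ideal gas. Lin and Zeng [2] proved the isentropic version of Theorem 1.

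The only proof of the full non-isentropic statement that I know is the one in [1]. It has three main parts.

1. The group and the mode count are quoted from the separable Hamiltonian theorem [2, Theorem 2.1]. That theorem draws on the general theory in [3], and it obtains the center bound from a seven-block decomposition of the center space.
2. Non-radial positivity is also quoted from [2]. One transfers the Morse index to a Schrödinger operator on $\dot H^1(\mathbb R^3)$ and then studies that operator in each angular sector.
3. The radial range of $b$ is identified using two-sided vacuum asymptotics, two weighted Hardy estimates, an approximation argument and a boundary cutoff.

### What is new

We replace each part by a short direct argument, and we use no result of [1], [2] or [3].

1. Proposition 2 proves the required case of the Lin–Zeng theorem from scratch. The growing modes are written down explicitly. One energy identity for the displacement controls the whole center space, so no decomposition of that space and no analysis of any kernel is needed.
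2. Lemma 3 obtains non-radial positivity directly from $2xy\le x^2+y^2$, by writing the star as a superposition of homogeneous balls.
3. Lemma 4 reads off the mass constraint from finiteness of the kinetic energy. The entropy component needs no Hardy estimate, because it differs from the density component by a bounded operator.

There are two by-products. The hypotheses are weaker: no power law at the vacuum and no integrability of $1/G$ are required. The bound in (b) is sharp and improves, on the non-radial subspace, the quadratic bound stated in [1].

Some ideas are borrowed. The operator $b^*Lb$ is the classical displacement operator, and it is used in this factorized form in [2]. Placing finitely many exceptional directions in the dense set $D(b^*)$ is a device from [2, 3]. The inequality of Lemma 3 and the comparison with the translation mode are classical [5, 6]; our proof of it is an instance of the Schur test.

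### Standard facts used

Besides the spectral theorem and Laplace's expansion of $1/|x-y|$, we use the following.

* If $b$ is closed and densely defined, then $D(b^*)$ is dense, $b^{**}=b$, and $D(b^*b)$ is dense in $D(b)$ for the graph norm (von Neumann; see [8, Theorem V.3.24] for the last statement).
* The sum of a skew-adjoint operator and a bounded operator generates a strongly continuous group [9, II.3.24 and III.1.3].
* For a generator $\mathcal A$ and any vector $\Phi$, the integral $\int_0^te^{s\mathcal A}\Phi\,ds$ lies in $D(\mathcal A)$, and $\mathcal A$ maps it to $e^{t\mathcal A}\Phi-\Phi$. Where the Laplace transform of a semigroup converges, it is the resolvent [9, II.1.3 and II.1.10].

## 2. Counting growing modes

**Proposition 2.** *Let $X,Y$ be real Hilbert spaces, and let $b:D(b)\subset Y\to X$ be closed and densely defined. Let $L=\mathrm{Id}-C$, where $C$ is compact and self-adjoint on $X$. Then $n=n^-(L|_{\operatorname{Ran}b})$ is finite, and the operator (1) generates a strongly continuous group. There is a decomposition $X\times Y=E^u\oplus E^s\oplus E^c$ into closed invariant subspaces such that:*

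* *$E^u$ has a basis of eigenvectors with eigenvalues $\lambda_1,\dots,\lambda_n>0$;*
* *$E^s$ has a basis of eigenvectors with eigenvalues $-\lambda_1,\dots,-\lambda_n$;*
* *$\|e^{t\mathcal A}|_{E^c}\|\le c(1+|t|)^2$, and the spectrum of $\mathcal A|_{E^c}$ lies in $i\mathbb R$.*

*If $L\ge0$, then $E^c=X\times Y$ and $\|e^{t\mathcal A}\|\le c(1+|t|)$.*

*Proof.* The number $n$ is finite because $C$ has only finitely many eigenvalues above $1$, counted with multiplicity.

**Step 1: the group.** Truncate the eigenvector expansion of $C$, and replace the finitely many remaining eigenvectors by nearby vectors $x_i\in D(b^*)$. This gives a self-adjoint operator $F=\sum_i c_i(\cdot,x_i)x_i$ with $\|C-F\|\le\frac12$. Then
$$
M:=L+F\ge\tfrac12,\qquad N:=b^*F\ \text{ is bounded from $X$ to $Y$.}
$$
In the equivalent inner product $(M\cdot,\cdot)$ on $X$, the adjoint of $b$ is $b^\dagger=b^*M$. Since $F$ maps into $D(b^*)$, we have
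$$
b^*L=b^\dagger-N,\quad\text{with equality of domains.} \tag{2}
$$
Thus $\mathcal A$ is a bounded perturbation of $(z,u)\mapsto(bu,-b^\dagger z)$, which is skew-adjoint in the new inner product. So $\mathcal A$ generates a group.

The group preserves the bounded symmetric form
$$
\mathcal E\bigl((z,u),(\tilde z,\tilde u)\bigr)=(Lz,\tilde z)+(u,\tilde u),
$$
because $\mathcal E(\mathcal A\Phi,\Phi)=(bu,Lz)-(b^*Lz,u)=0$ for all $\Phi=(z,u)$ in the dense set $D(\mathcal A)$.

**Step 2: the negative directions.** Put $q[u]=(Lbu,bu)$ for $u\in D(b)$, and let $T=b^*Lb$. By (2), $D(T)=D(b^\dagger b)$, which is dense in $D(b)$ for the graph norm. The operator $T$ is symmetric, with $(Tu,u)=q[u]$.

For large $\lambda>0$ and any $y\in Y$, Step 1 lets us solve $(\lambda-\mathcal A)(z,u)=(0,y/\lambda)$. This equation says that $z=bu/\lambda$ and $(T+\lambda^2)u=y$. So the symmetric operator $T+\lambda^2$ is onto, and $T$ is self-adjoint.

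For every $a>0$, the spectral subspace of $T$ for $[-a,0)$ lies in $D(T)$, and $q$ is negative definite on it. In particular $b$ is injective on it, and its dimension is at most $n$. Hence the whole negative spectral subspace has an orthonormal basis $e_1,\dots,e_p$ with $p\le n$ and $Te_j=-\lambda_j^2e_j$, $\lambda_j>0$. The spectral theorem gives
$$
q[u]\ge-\sum_{j=1}^p\lambda_j^2\,(u,e_j)^2 \tag{3}
$$
for $u\in D(T)$, and by density for all $u\in D(b)$.

By the definition of $n$, the form $q$ is negative definite on some $n$-dimensional subspace of $D(b)$. By (3), the map $u\mapsto((u,e_j))_{j\le p}$ is injective on that subspace. Therefore $p=n$.

**Step 3: the splitting.** The vectors $(be_j,\pm\lambda_je_j)$ are eigenvectors of $\mathcal A$ with eigenvalues $\pm\lambda_j$. Let $E^u$ and $E^s$ be their spans, for the signs $+$ and $-$ respectively.

The space $E^u+E^s$ is also spanned by the vectors $(be_j,0)$ and $(0,e_j)$. On these vectors $\mathcal E$ is diagonal, with nonzero entries $-\lambda_j^2$ and $1$. So this space has dimension $2n$, and its $\mathcal E$-orthogonal complement $E^c$ is a closed complement. The space $E^c$ is invariant because the group preserves both $\mathcal E$ and $E^u\oplus E^s$. Note that $u\perp e_1,\dots,e_n$ whenever $(z,u)\in E^c$.

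**Step 4: the center bound.** Let $(z(t),u(t))$ be a solution in $E^c$ whose data $(z_0,u_0)$ have norm at most $1$. The displacement $\xi(t)=\int_0^tu(s)\,ds$ lies in $D(b)$, and $z=z_0+b\xi$. Conservation of $\mathcal E$ therefore reads
$$
\|u\|^2+q[\xi]=\|u_0\|^2-2(Lz_0,b\xi)\le1+2\|L\|\,\|b\xi\|. \tag{4}
$$
We insert two lower bounds for $q[\xi]$. The first is
$$
q[\xi]=(Mb\xi,b\xi)-(Nb\xi,\xi)\ge\tfrac12\|b\xi\|^2-\|N\|\,\|b\xi\|\,\|\xi\| .
$$
Together with (4), it gives
$$
\|b\xi\|\le c(1+\|\xi\|). \tag{5}
$$
The second is $q[\xi]\ge0$, which follows from (3) because $\xi\perp e_j$ for all $j$. Together with (4) and (5), it gives $\|u\|^2\le c(1+\|\xi\|)$.

Fix $\tau>0$ and let $\mu=\max_{|t|\le\tau}\|u(t)\|$. Then $\|\xi(t)\|\le\tau\mu$ for $|t|\le\tau$. Hence $\mu^2\le c(1+\tau\mu)$, and so $\mu\le c(1+\tau)$. By (5),
$$
\|z(t)\|\le c(1+\tau\mu)\le c(1+\tau)^2\qquad(|t|\le\tau).
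$$
This is the quadratic bound. It makes the forward and backward Laplace transforms of the group on $E^c$ converge, so every $\lambda\notin i\mathbb R$ is in the resolvent set of $\mathcal A|_{E^c}$.

If $L\ge0$, then $n=0$, and conservation of $\mathcal E$ gives $\mu\le c$ directly. Then (5) gives linear growth. ∎

## 3. Two lemmas about the star

By (H1) and (H2), $1/w$ is continuous on $[0,R)$, and it equals $-r^2\rho'/m$, which is bounded near $R$. So $1/w$ is bounded. With (H3), this shows that the natural maps
$$
X_1\to L^2(\Omega)\to X_2\qquad\text{and}\qquad Y\ni u\mapsto\nabla\rho\cdot u\in X_2\qquad\text{are bounded.} \tag{6}
$$
In particular,
$$
D(b)=\{u\in Y:\ \operatorname{div}(\rho u)\in X_1\}. \tag{7}
$$

**Lemma 3 (non-radial positivity).** *If $\eta\in X_1$ has mean zero on almost every sphere $|x|=r$, then $\int_\Omega\eta U_\eta\,dx\le\int_\Omega w\eta^2\,dx$.*

*Proof.* Put $\nu=-\rho'>0$ and $k(r,s)=|B_r\cap B_s|=\frac{4\pi}3\min(r,s)^3$. Since $\rho=\int_0^R\mathbf 1_{B_s}\,\nu(s)\,ds$, we have
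$$
m(r)=\int_0^Rk(r,s)\,\nu(s)\,ds. \tag{8}
$$
Write $\eta(r\omega)=\nu(r)h_r(\omega)$, where $h_r\in L^2(\mathbb S^2)$ has mean zero. By (H2),
$$
\int_\Omega w\eta^2\,dx=\int_0^Rm(r)\,\|h_r\|^2\,\nu(r)\,dr. \tag{9}
$$
For $r\ne s$, let $K_{rs}$ be the operator on $L^2(\mathbb S^2)$ with kernel $r^2s^2/|r\omega-s\omega'|$. By Laplace's expansion, it multiplies spherical harmonics of degree $\ell$ by
$$
\frac{4\pi r^2s^2}{2\ell+1}\,\frac{\min(r,s)^\ell}{\max(r,s)^{\ell+1}}
=k(r,s)\,\frac3{2\ell+1}\Bigl(\frac{\min(r,s)}{\max(r,s)}\Bigr)^{\ell-1}.
$$
For $\ell\ge1$ this is at most $k(r,s)$. Hence
$$
\begin{aligned}
\int_\Omega\eta U_\eta\,dx
&=\int_0^R\!\!\int_0^R(K_{rs}h_s,h_r)\,\nu(r)\nu(s)\,dr\,ds\\
&\le\int_0^R\!\!\int_0^Rk(r,s)\,\frac{\|h_r\|^2+\|h_s\|^2}2\,\nu(r)\nu(s)\,dr\,ds .
\end{aligned}
$$
Fubini's theorem applies because $\eta\in L^2(\Omega)$ and $|x-y|^{-1}\in L^2(\Omega\times\Omega)$. By the symmetry of $k$ and by (8), the last integral equals (9). ∎

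**Lemma 4 (radial range).** *The map $u\mapsto\eta=-\operatorname{div}(\rho u)$ is a bijection from the radial fields in $D(b)$ onto $\mathsf H_0$. Its inverse is*
$$
u_\eta=-\frac{I_\eta(r)}{4\pi r^2\rho}\,\frac xr ,
$$
*and $(Lbu_\eta,bu_\eta)=\mathcal Q_0[\eta]$.*

*Proof.* Let $u=v(r)\,x/r\in D(b)$. Then $\eta$ is radial and integrable, so $I_\eta$ is continuous on $[0,R]$. On $(0,R)$ the equation $\eta=-\operatorname{div}(\rho u)$ reads $(4\pi r^2\rho v)'=-I_\eta'$. Thus $4\pi r^2\rho v=\kappa-I_\eta$ for a constant $\kappa$, and
$$
\|u\|_Y^2=\int_0^R\frac{(\kappa-I_\eta)^2}{4\pi r^2\rho}\,dr. \tag{10}
$$
Since $\rho\le c(R-r)$, the weight $1/(r^2\rho)$ is integrable at neither endpoint. So the numerator vanishes at both, that is, $\kappa=I_\eta(0)=0$ and $I_\eta(R)=\kappa=0$. Hence $\eta\in\mathsf H_0$ and $u=u_\eta$.

Conversely, let $\eta\in\mathsf H_0$ with $\|\eta\|_{X_1}\le1$. Then $I_\eta(r)=\int_{B_r}\eta\,dx=-\int_{\Omega\setminus B_r}\eta\,dx$. Recall that $1/w$ is bounded, and that $1/w\le-c\rho'$ on $[R/2,R)$ by (H2). The Cauchy–Schwarz inequality gives
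$$
I_\eta(r)^2\le\int_{B_r}\frac{dx}w\le cr^3\quad(r\le R/2),\qquad
I_\eta(r)^2\le\int_{\Omega\setminus B_r}\frac{dx}w\le c\rho(r)\quad(r\ge R/2).
$$
So the integrand in (10), with $\kappa=0$, is bounded, and $u_\eta\in Y$. For $\varphi\in C_c^\infty(\Omega)$ with spherical means $\bar\varphi(r)$,
$$
\int_\Omega\rho u_\eta\cdot\nabla\varphi\,dx=-\int_0^RI_\eta\,\bar\varphi'\,dr=\int_0^RI_\eta'\,\bar\varphi\,dr=\int_\Omega\eta\varphi\,dx .
$$
Thus $-\operatorname{div}(\rho u_\eta)=\eta$ in $\Omega$, and $u_\eta\in D(b)$ by (7). Finally,
$$
bu_\eta=\Bigl(\eta,\ \eta-\frac{\rho'I_\eta}{4\pi r^2\rho}\Bigr),
$$
which gives $(Lbu_\eta,bu_\eta)=\mathcal Q_0[\eta]$. ∎

## 4. Proof of Theorem 1

**Proposition 2 applies.** The domain (7) contains $C_c^\infty(\Omega;\mathbb R^3)$, so it is dense. Suppose that $u_i\to u$ in $Y$ and $bu_i\to(\eta,\zeta)$ in $X$. Then $\rho u_i\to\rho u$ and $-\operatorname{div}(\rho u_i)\to\eta$ in $L^2(\Omega)$, so $\eta=-\operatorname{div}(\rho u)$. By (6), $\zeta=\eta+\nabla\rho\cdot u$. Hence $b$ is closed.

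We have $L=\mathrm{Id}-C$ with $C(\eta,\zeta)=(U_\eta/w,0)$. The operator $C$ is symmetric, since $(Cz,\tilde z)=\int_\Omega U_\eta\,\tilde\eta\,dx$. It is compact, since $\eta\mapsto U_\eta$ is Hilbert–Schmidt on $L^2(\Omega)$, while the inclusion $X_1\to L^2(\Omega)$ and the map $L^2(\Omega)\ni\varphi\mapsto\varphi/w\in X_1$ are bounded.

**The two sectors.** Rotations act orthogonally on $X$ and $Y$, and they commute with $L$ and $b$. Their average over $SO(3)$ is the orthogonal projection onto the radial elements. It commutes with $L$, and also with $b$ because $b$ is closed. So $b$, $b^*$, $L$ and $\mathcal A$ are orthogonal direct sums of their radial and non-radial parts. Proposition 2 therefore applies to the whole space and to each part.

**(a)** This is Proposition 2 on the whole space.

**(b)** If $z=(\eta,\zeta)$ is non-radial, then $\eta$ has mean zero on almost every sphere. By Lemma 3,
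$$
(Lz,z)=\int_\Omega\bigl(w\eta^2-\eta U_\eta\bigr)\,dx+\int_\Omega G\zeta^2\,dx\ge0 .
$$
So the case $L\ge0$ of Proposition 2 applies.

**(c)** By Lemma 4, the map $\eta\mapsto bu_\eta$ is a linear bijection from $\mathsf H_0$ onto the range of the radial part of $b$. It carries $\mathcal Q_0$ to the form of $L$. So the number $n$ in Proposition 2, for the radial part, is $n^-(\mathcal Q_0|_{\mathsf H_0})$. ∎

**Remark 5 (the sectors agree with those of [1]).** In [1] the radial velocity space is defined as the radial part of $(\ker b)^\perp$, and the non-radial phase space is the orthogonal complement of the radial one. By Lemma 4, $b$ is injective on radial fields. So $\ker b$ is non-radial, every radial field lies in $(\ker b)^\perp$, and the two definitions coincide.

**Remark 6 (the rate in (b) is sharp).** A nonzero constant field $a\in\mathbb R^3$ is non-radial, and $ba=(-a\cdot\nabla\rho,0)$. In Lemma 3 this corresponds to $h_r(\omega)=a\cdot\omega$. Then (9) is finite, so $a\in D(b)$. Equality holds in the lemma, because $h_r$ has degree one and does not depend on $r$. Since $L\ge0$ on the non-radial subspace, it follows that $Lba=0$. Thus $(t\,ba,\,a)$ is a linearly growing solution. It describes the star drifting at constant velocity.
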